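\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IM}{\mathbb{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\S}{\mathrm{S}}
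\newcommand{\W}{\mathrm{W}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\RH}{\mathrm{RH}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dom}{\mathcal{D}}
\numberwithin{equation}{section}

\title[Critical exponents for the generalized Stokes operator]{Critical exponents and sharp non-local decay for the generalized Stokes operator with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every generalized Stokes operator on $\IR^d$ with bounded measurable coefficients, we characterize the exponents $p$ for which the semigroup, the $\H^\infty$-calculus, the gradient of the semigroup and the Riesz transform are bounded on $\L^p$. The resulting intervals are open and are determined by reverse H\"older inequalities for stationary solutions. On them we prove off-diagonal bounds of the optimal order $d+1$, which for $d=2$ are pointwise and include $p=1,\infty$. For $d\geq3$ the margin by which the intervals exceed the Sobolev range is at least of order $\kappa^{-1}$ in the ellipticity ratio $\kappa$, and of order $\kappa^{-1/2}$ for self-adjoint operators. Both orders are optimal, the second one already for a scalar viscosity with two values.
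\end{abstract}

\allowdisplaybreaks
\maketitle

\section{Introduction}

Let $L=-\div(\mu\nabla\cdot)$ be an elliptic system on $\IR^d$ with bounded measurable coefficients. By the work of Auscher~\cite{Auscher}, three critical exponents encode its $\L^p$-theory. Up to endpoints, the semigroup and the $\H^\infty$-calculus are bounded exactly on an interval $(p_-(L),p_+(L))$, and the gradient of the semigroup and the Riesz transform exactly on $(p_-(L),q_+(L))$. For $d\geq3$ these exponents lie beyond $\frac{2d}{d+2}$, $\frac{2d}{d-2}$ and $2$, but possibly by an arbitrarily small amount~\cite{HMM}. For real scalar coefficients, on the other hand, the De Giorgi--Nash theorem gives $p_-(L)=1$ and $p_+(L)=\infty$.

We study the same questions for the generalized Stokes operator
\begin{align*}
Au=-\div(\mu\nabla u)+\nabla\phi,\qquad \div u=0,
\end{align*}
on $\L^2_\sigma(\IR^d)$, $d\geq2$. Throughout, $\mu$ is complex, bounded by $\mu^\bullet$ and satisfies a G\r{a}rding inequality with constant $\mu_\bullet$; see Assumption~\ref{ass}. We write $\kappa=\mu^\bullet/\mu_\bullet$ and $\omega_0=\arctan\kappa$.

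The pressure makes $A$ non-local and rules out the Gaussian off-diagonal estimates of the elliptic theory. Tolksdorf~\cite{Tolksdorf} nevertheless bounded the semigroup and the $\H^\infty$-calculus for $|\frac12-\frac1p|<\frac1d$, and the gradient of the semigroup for $\frac{2d}{d+2}<p\leq2$. Recently, Haardt~\cite{Haardt} enlarged these ranges to
\begin{align}\label{eq:Haardt}
\Big|\frac12-\frac1p\Big|<\frac1d+\varepsilon\qquad\text{and}\qquad\frac{2d}{d+2}-\varepsilon<p<2+\varepsilon,
\end{align}
with an unspecified $\varepsilon>0$ that depends on $d,\mu_\bullet,\mu^\bullet$ and on the sector under consideration. The proof interpolates polynomial decay estimates with hypercontractivity. This lowers the order of decay, so it reaches only a part of the interval on which hypercontractivity holds. Three questions remain. What is the exact range for a given operator? How large is $\varepsilon$? Is \eqref{eq:Haardt} sharp for Stokes operators, in particular for a real scalar viscosity? We answer these questions; see Table~\ref{table}.

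\begin{table}[h]
\centering\small
\begin{tabular}{lcc}
\toprule
&\textbf{Haardt~\cite{Haardt}}&\textbf{This paper}\\
\midrule
Resolvent, semigroup, $\H^\infty$-calculus&if $|\frac12-\frac1p|<\frac1d+\varepsilon$&iff $p_-<p<p_+$\\
\addlinespace
Gradient of resolvent and semigroup&if $\frac{2d}{d+2}-\varepsilon<p<2+\varepsilon$&iff $p_-<p<q_+$\\
\addlinespace
Riesz transform&--&iff $p_-<p<q_+$\\
\addlinespace
Best uniform $\varepsilon$ for $d\geq3$&positive&$\simeq\kappa^{-1}$\\
\addlinespace
Semigroup for $d=2$&$1<p<\infty$&$1\leq p\leq\infty$\\
\bottomrule
\end{tabular}
\vspace{0.2cm}
\caption{Uniform $\L^p$-bounds for generalized Stokes operators.}
\label{table}
\end{table}

Although $A$ is non-local, its critical exponents can be read off from local solutions. Let $m\in\{0,1\}$ and $2\leq p\leq\infty$, and put $\nabla^0=\Id$, $\nabla^1=\nabla$. We say that $A$ satisfies $(\RH^m_p)$ if there is $C>0$ such that
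\begin{align*}
\bigg(\fint_B|\nabla^mu|^p\,\d x\bigg)^{\frac1p}\leq C\bigg(\fint_{2B}|\nabla^mu|^2\,\d x\bigg)^{\frac12}
\end{align*}
for all balls $B$ and all weak solutions of the stationary system $Au=0$ in $2B$. We define
\begin{align*}
p_+(A)\coloneqq\sup\{p:(\RH^0_p)\},\qquad q_+(A)\coloneqq\sup\{p:(\RH^1_p)\},\qquad p_-(A)\coloneqq p_+(A^*)'.
\end{align*}
A family of operators on $\L^2_\sigma$ is called \emph{$\L^p$-bounded} if its members satisfy $\|Tf\|_{\L^p}\leq C\|f\|_{\L^p}$ for $f\in\L^2_\sigma\cap\L^p$ with a common constant. Our first two results identify the ranges, including what happens at their endpoints.

\begin{theorem}[Exact range for the semigroup and the calculus]\label{thm:semigroup}
For $1<p<\infty$ the following are equivalent.
\begin{itemize}
\item[(a)] $p_-(A)<p<p_+(A)$.
\item[(b)] For every $\varrho\in(\omega_0,\pi)$ the family $\{\varphi(A):\varphi\in\H^\infty(\S_\varrho),\ |\varphi|\leq1\}$ is $\L^p$-bounded.
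\item[(c)] For every $\beta\in[0,\frac\pi2-\omega_0)$ the family $(e^{-zA})_{z\in\S_\beta}$ is $\L^p$-bounded.
\item[(d)] $(e^{-tA})_{t>0}$ is $\L^p$-bounded.
\item[(e)] $((1+tA)^{-1})_{t>0}$ is $\L^p$-bounded.
\item[(f)] $\|e^{-tA}f\|_{\L^{\max\{p,2\}}}\leq Ct^{-\frac d2|\frac12-\frac1p|}\|f\|_{\L^{\min\{p,2\}}}$ for all $t>0$ and $f\in\L^2_\sigma$.
\end{itemize}
\end{theorem}

\begin{theorem}[Exact range for gradients]\label{thm:gradient}
For $1<p<\infty$ the following are equivalent.
\begin{itemize}
\item[(a)] $p_-(A)<p<q_+(A)$.
\item[(b)] The Riesz transform $\nabla A^{-1/2}$ is $\L^p$-bounded.
\item[(c)] For every $\beta\in[0,\frac\pi2-\omega_0)$ the family $(|z|^{1/2}\nabla e^{-zA})_{z\in\S_\beta}$ is $\L^p$-bounded.
\item[(d)] $(t^{1/2}\nabla e^{-tA})_{t>0}$ is $\L^p$-bounded.
\item[(e)] $(t^{1/2}\nabla(1+tA)^{-1})_{t>0}$ is $\L^p$-bounded.
\end{itemize}
\end{theorem}

Joint work of Haardt and Tolksdorf on the Riesz transform is announced in \cite{Haardt}. We have not seen it, and it may overlap with the implication from (a) to (b).

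Both theorems rest on off-diagonal estimates. As pointed out in \cite{Tolksdorf-off}, such estimates call for a suitable extension of the semigroup to fields that are not solenoidal. With $\IP$ the Leray projection, we use
\begin{align}\label{eq:ext}
e^{-z\tA}\coloneqq e^{-zA}\IP+e^{z\Delta}(1-\IP).
\end{align}
The slowly decaying tails of the two summands cancel.

\begin{theorem}[Sharp decay and smoothing]\label{thm:decay}
Let $\beta\in[0,\frac\pi2-\omega_0)$ and $p_-(A)<q\leq p<p_+(A)$. There is $C>0$ such that for all $z\in\S_\beta$, all cubes $Q,Q'$ of side length $|z|^{1/2}$ and all $f\in\L^2\cap\L^q$,
\begin{align}\label{eq:decay}
\|e^{-z\tA}(\one_{Q'}f)\|_{\L^p(Q)}\leq C|z|^{-\frac d2(\frac1q-\frac1p)}\Big(1+\frac{\dist(Q,Q')}{|z|^{1/2}}\Big)^{-d-1}\|f\|_{\L^q(Q')}
\end{align}
and $\|e^{-z\tA}f\|_{\L^p}\leq C|z|^{-\frac d2(\frac1q-\frac1p)}\|f\|_{\L^q}$. If $p<q_+(A)$, both estimates also hold for $|z|^{1/2}\nabla e^{-zA}\IP$. If $d=2$, the estimates for $e^{-z\tA}$ hold for all $1\leq q\leq p\leq\infty$, and its integral kernel satisfies
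\begin{align*}
|K_z(x,y)|\leq C|z|^{-1}\big(1+|z|^{-1/2}|x-y|\big)^{-3}.
\end{align*}
\end{theorem}

By the Cauchy--Schwarz inequality, \eqref{eq:decay} contains the decay estimates of every order $\nu<d+2$ in the sense of \cite{Haardt} on balls of radius $|z|^{1/2}$. It is their endpoint version, since the exponent $d+1$ cannot be raised (Remark~\ref{rem:optimal}). Pointwise bounds for the stationary Green function in the plane are due to Choi and Kim~\cite{ChoiKim}.

Next, we determine the size of $\varepsilon$ in \eqref{eq:Haardt}.

\begin{theorem}[Optimal dependence on ellipticity]\label{thm:size}
There are $c_d,C_d>0$ depending only on $d$ with the following properties.
\begin{enumerate}
\item We have $\frac12-\frac1{q_+(A)}\geq c_d\kappa^{-1}$, and every $p\in(1,\infty)$ with $|\frac12-\frac1p|<\frac1d+c_d\kappa^{-1}$ lies in $(p_-(A),p_+(A))$. If $A$ is self-adjoint, then $\kappa^{-1}$ can be replaced by $\kappa^{-1/2}$.
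\item For every $\kappa\geq1$ there are real coefficients with $\mu_\bullet=1$ and $\mu^\bullet=\kappa$ such that $\frac12-\frac1{q_+(A)}\leq C_d\kappa^{-1}$ and $\frac12-\frac1{p_+(A)}\leq\frac1d+C_d\kappa^{-1}$. There are also real symmetric coefficients for which this holds with $\kappa^{-1/2}$ in place of $\kappa^{-1}$.
\end{enumerate}
\end{theorem}

We do not determine the best values of $c_d$ and $C_d$. For elliptic systems, explicit lower bounds for the critical exponents were found by B\"ohnlein and Egert~\cite{BE}.

The examples in Theorem~\ref{thm:size} are anisotropic. In view of the De Giorgi--Nash theorem, one might hope that a real scalar viscosity gives the whole range $1<p<\infty$. Our last result shows that it does not, even for a mixture of two Newtonian fluids.

\begin{theorem}[Two-phase fluids]\label{thm:fluid}
Let $d\geq3$ and $K>1$, and let $\cE G=G$ or $\cE G=\frac12(G+G^\top)$. There is a measurable function $\nu:\IR^d\to\{1,K\}$, equal to $1$ outside the unit ball, such that the self-adjoint operator $Au=-\div(\nu\,\cE\nabla u)+\nabla\phi$ satisfies
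\begin{align*}
\frac12-\frac1{p_+(A)}\leq\frac1d+\frac{C_d}{\sqrt K}.
\end{align*}
In particular, for every $p\in(1,\infty)$ with $|\frac12-\frac1p|>\frac1d$ there is a two-valued viscosity whose Stokes semigroup is not $\L^p$-bounded.
\end{theorem}

The order $K^{-1/2}$ is optimal by Theorem~\ref{thm:size}. For $\cE=\Id$ the failure is caused by the pressure alone, because without it the system splits into $d$ real scalar equations.

We comment on the proofs. Section~\ref{sec:abstract} contains two abstract tools. One is the inversion lemma of Jaffard~\cite{Jaffard}, in the operator-valued form due to Baskakov~\cite{Baskakov}. In Section~\ref{sec:resolvent} it takes the place of the non-local Caccioppoli inequalities of \cite{Tolksdorf,HT,Haardt}. The other combines decay with hypercontractivity without the loss incurred in \cite[Sec.~4]{Haardt}. Sections~\ref{sec:semigroup}--\ref{sec:necessity} prove Theorems~\ref{thm:semigroup}--\ref{thm:decay}. Their outline follows \cite{Auscher}, and the use of reverse H\"older inequalities to describe a critical exponent goes back to Shen~\cite{Shen}. Theorem~\ref{thm:size} is proved in Section~\ref{sec:size}, with examples modelled on that of De Giorgi~\cite{DeGiorgi}. In Section~\ref{sec:fluid} we approximate a singular flow by laminates. That two isotropic phases can imitate anisotropic materials is an idea of Milton and Cherkaev~\cite{MC}, and laminates were used for counterexamples to regularity by M\"uller and \v{S}ver\'ak~\cite{MS} and Faraco~\cite{Faraco}.

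\section{Notation and background}\label{sec:notation}

We write $(\nabla u)_{ij}=\partial_ju_i$ and take the divergence of a matrix row by row. For matrices, $G\cdot H=\sum G_{ij}H_{ij}$, $\sym G=\frac12(G+G^\top)$ and $G^\circ=G-\frac1d(\tr G)I$. Cubes have sides parallel to the axes, $B_r=B(0,r)$, and $u_Q$ is the mean of $u$ over $Q$. We put $\S_\theta=\{z\neq0:|\arg z|<\theta\}$ and $\S_0=(0,\infty)$. The Sobolev exponent is $p^*=\frac{dp}{d-p}$ for $p<d$ and $p^*=\infty$ otherwise. With $\cM$ the Hardy--Littlewood maximal operator, $\cM_2f\coloneqq\cM(|f|^2)^{1/2}$.

The subscript $\sigma$ indicates divergence-free fields, and $\W^{1,2}_{0,\sigma}(B)$ is the closure of $\C^\infty_{c,\sigma}(B)$ in $\W^{1,2}$. Since $\IP$ is bounded on $\L^p$ for $1<p<\infty$, an operator $T$ on $\L^2_\sigma$ is $\L^p$-bounded if and only if $T\IP$ is bounded for the $\L^p$-norm. Thus duality and interpolation apply as usual.

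\subsection{Generalized Stokes operator}

\begin{assumption}\label{ass}
The map $\mu:\IR^d\to\mathcal L(\IC^{d\times d})$ is measurable, and there are $\mu_\bullet,\mu^\bullet>0$ such that $\|\mu(x)\|\leq\mu^\bullet$ almost everywhere and
\begin{align*}
\Re\int_{\IR^d}\mu\nabla u\cdot\overline{\nabla u}\,\d x\geq\mu_\bullet\|\nabla u\|_{\L^2}^2\qquad(u\in\W^{1,2}(\IR^d;\IC^d)).
\end{align*}
\end{assumption}

The operator $A$ in $\L^2_\sigma$ is associated with the form $\fa(u,v)=\int\mu\nabla u\cdot\overline{\nabla v}\,\d x$ on $\W^{1,2}_\sigma$, and $A^*$ is the operator of the same type with coefficients $\mu^*$. The operator $A$ is injective and sectorial of angle $\omega_0$, and it has a bounded $\H^\infty(\S_\varrho)$-calculus on $\L^2_\sigma$ for every $\varrho>\omega_0$; see \cite[Ch.~7]{Haase}. The same holds for the orthogonal sum $\tA$ of $A$ and of $-\Delta$ on $(1-\IP)\L^2$, whose semigroup is \eqref{eq:ext}.

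Let $\theta<\pi-\omega_0$, $\lambda\in\S_\theta$ and $f,F\in\L^2$. We denote by $u=(\lambda+A)^{-1}\IP(f+\div F)$ the Lax--Milgram solution in $\W^{1,2}_\sigma$ of $\lambda\langle u,v\rangle+\fa(u,v)=\langle f,v\rangle-\langle F,\nabla v\rangle$. It satisfies
\begin{align}\label{eq:LM}
|\lambda|^{1/2}\|u\|_{\L^2}+\|\nabla u\|_{\L^2}\lesssim|\lambda|^{-1/2}\|f\|_{\L^2}+\|F\|_{\L^2}.
\end{align}
For $\frac\pi2+\beta<\theta<\pi-\omega_0$, $z\in\S_\beta$ and $j\geq0$ we have
\begin{align}\label{eq:Cauchy}
A^je^{-zA}=\frac1{2\pi i}\int_{\gamma_z}(-\lambda)^je^{z\lambda}(\lambda+A)^{-1}\,\d\lambda,\qquad\gamma_z=\partial\big(\S_\theta\setminus B(0,1/|z|)\big),
\end{align}
and likewise for $\tA$. For the Riesz transform we need the square root theorem of Haardt and Tolksdorf~\cite[Thm.~1.2]{HT}:
\begin{align}\label{eq:Kato}
\dom(A^{1/2})=\W^{1,2}_\sigma\qquad\text{and}\qquad\|A^{1/2}u\|_{\L^2}\simeq\|\nabla u\|_{\L^2}.
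\end{align}
Hence $\nabla A^{-1/2}$ extends to a bounded injective operator on $\L^2_\sigma$.

Replacing $\mu$ by $\mu(x_0+t\,\cdot)$ changes neither $\mu_\bullet,\mu^\bullet$ nor the constants in $(\RH^m_p)$. We use this to normalize scales. Implicit constants depend only on $d,\mu_\bullet,\mu^\bullet$, the angles and exponents involved, and the constants in the hypotheses.

\subsection{Local solutions}

We say that $u$ \emph{solves $Au=f$ in a ball $B$} if $u\in\W^{1,2}(B;\IC^d)$, $\div u=0$ and $\int_B\mu\nabla u\cdot\overline{\nabla\psi}\,\d x=\int_Bf\cdot\overline\psi\,\d x$ for all $\psi\in\C^\infty_{c,\sigma}(B)$. If $f=0$, we call $u$ a \emph{null solution}. By covering, the factor $2$ in $(\RH^m_p)$ can be replaced by any factor larger than $1$. The next lemma is essentially due to Giaquinta and Modica~\cite{GM}.

\begin{lemma}\label{lem:Cacc}
Let $B$ have radius $r$, let $|\lambda|r^2\leq1$ and let $u$ solve $Au=-\lambda u$ in $2B$. Then
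\begin{align*}
\bigg(\fint_B|u|^2+r^2|\nabla u|^2\,\d x\bigg)^{\frac12}\lesssim\fint_{2B}|u|\,\d x.
\end{align*}
\end{lemma}

\begin{proof}
Assume $B=B_1$, let $1\leq s<t\leq2$ and put $E(t)=\|\nabla u\|_{\L^2(B_t)}$. By \cite[Sec.~II.2.2]{Sohr} there is a pressure with $\|\phi\|_{\L^2(B_t)}\lesssim\|u\|_{\W^{1,2}(B_t)}$. Test the equation with $\eta^2u$, where $\eta$ is a cut-off between $B_s$ and $B_t$, and apply G\r{a}rding's inequality to $\eta u$. After Young's inequality this gives
\begin{align*}
E(s)\leq\tfrac14E(t)+C(t-s)^{-1}\|u\|_{\L^2(B_t)}.
\end{align*}
Nash's inequality yields $\|u\|_{\L^2(B_t)}\leq\epsilon E(t)+C\epsilon^{-d/2}\|u\|_{\L^1(B_2)}$ for $0<\epsilon\leq1$. Taking for $\epsilon$ a small multiple of $t-s$, we find $E(s)\leq\frac12E(t)+C(t-s)^{-1-d/2}\|u\|_{\L^1(B_2)}$. The iteration lemma \cite[Lem.~V.3.1]{Giaquinta} bounds $E(1)$, and Nash's inequality then bounds $\|u\|_{\L^2(B_1)}$.
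\end{proof}

Recall Gehring's lemma \cite[Prop.~V.1.1]{Giaquinta}. Let $1\leq q<p<\infty$ and suppose that $h\geq0$ satisfies $(\fint_Bh^p)^{1/p}\leq C(\fint_{2B}h^q)^{1/q}$ for all balls with $2B$ in a given open set. Then the same holds with some $p+\epsilon$ in place of $p$, where $\epsilon>0$ and the new constant depend only on $C,p,q,d$.

\begin{lemma}\label{lem:open}
For $2<p<\infty$, property $(\RH^0_p)$ holds if and only if $p<p_+(A)$, and $(\RH^1_p)$ holds if and only if $p<q_+(A)$. Moreover, $(\RH^1_p)$ implies $(\RH^0_p)$, and we have $q_+(A)>2$ and $p_+(A)\geq q_+(A)^*$. If $d=2$, then $(\RH^0_\infty)$ holds.
\end{lemma}

\begin{proof}
The first assertion is Gehring's lemma. Lemma~\ref{lem:Cacc} for $u-u_{2B}$ and Poincar\'e's inequality give $(\fint_B|\nabla u|^2)^{1/2}\lesssim\fint_{2B}|\nabla u|$ for null solutions, so $q_+(A)>2$ by Gehring's lemma. Finally, Lemma~\ref{lem:Cacc} shows that $(\RH^1_p)$ implies $(\RH^0_s)$ whenever $\W^{1,p}(B_1)\hookrightarrow\L^s(B_1)$.
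\end{proof}

\subsection{Solenoidal truncation}

Let $j\in\{2,4\}$, let $\eta\in\C_c^\infty(B_{j+1})$ equal $1$ near $\overline{B_j}$, and let $\cB$ be the Bogovski\u{\i} operator of the annulus $B_{j+1}\setminus\overline{B_j}$; see \cite[Sec.~III.3]{Galdi}. For divergence-free $u\in\W^{1,2}(B_{j+1})$ put $\mathcal T_ju\coloneqq\eta u-\cB(\nabla\eta\cdot u)$. This field belongs to $\W^{1,2}_\sigma(\IR^d)$, equals $u$ in $B_j$, vanishes outside $B_{j+1}$ and satisfies
\begin{align}\label{eq:trunc}
\|\mathcal T_ju-\eta u\|_{\W^{1,q}}\lesssim\|u\|_{\L^q(B_{j+1}\setminus B_j)}\qquad(1<q<\infty).
\end{align}

\section{Abstract principles}\label{sec:abstract}

In this section $T$ and $S$ are bounded operators between spaces $\L^2(\IR^d;\IC^N)$. The Stokes operator plays no role here.

\subsection{Decay of order $d+1$}

\begin{definition}
For $t>0$ and $1\leq q,p\leq\infty$, let $[T]_t^{q,p}$ be the least constant $C$ such that
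\begin{align*}
\bigg(\fint_Q|T(\one_{Q'}f)|^p\,\d x\bigg)^{\frac1p}\leq C\Big(1+\frac{\dist(Q,Q')}{t}\Big)^{-d-1}\bigg(\fint_{Q'}|f|^q\,\d x\bigg)^{\frac1q}
\end{align*}
for all cubes $Q,Q'$ of side length $t$ and all $f\in\L^2$. We abbreviate $[T]_t=[T]_t^{2,2}$.
\end{definition}

Up to constants, it suffices to consider the cubes of one grid, and comparable values of $t$ give comparable quantities. For a cube $Q$ of side length $t$ put
\begin{align*}
P_Qf\coloneqq\sum_{k\in\IZ^d}(1+|k|)^{-d-1}\bigg(\fint_{Q+tk}|f|^2\,\d x\bigg)^{\frac12}.
\end{align*}
Then $[T]^{2,p}_t$ is comparable to the best constant in $(\fint_Q|Tf|^p)^{1/p}\leq CP_Qf$. By the Cauchy--Schwarz inequality, $P_Qf\lesssim\cM_2f(x)$ for all $x\in Q$.

\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item $[T]_t^{q,p}$ does not increase if $q$ is raised or $p$ is lowered. Moreover, $[T^*]_t^{p',q'}=[T]_t^{q,p}$ and $[ST]_t^{q,p}\lesssim[S]_t^{r,p}[T]_t^{q,r}$.
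\item If $q\leq p$, then $\|Tf\|_{\L^p}\lesssim t^{-d(\frac1q-\frac1p)}[T]_t^{q,p}\|f\|_{\L^q}$.
\item If $s\leq t$, then $[T]_t\lesssim[T]_s\lesssim(t/s)^{d+1}[T]_t$. For cubes of side length $t$ with $\dist(Q,Q')\geq t$,
\begin{align*}
\|\one_QT\one_{Q'}\|_{\L^2\to\L^2}\lesssim\frac st\Big(\frac{\dist(Q,Q')}t\Big)^{-d-1}[T]_s.
\end{align*}
\item Let $Q$ have side length $r$, let $x\in Q$ and $f=0$ in $3Q$. Then for all $s>0$,
\begin{align*}
\bigg(\fint_Q|Tf|^2\,\d x\bigg)^{\frac12}\lesssim\max\Big\{\frac sr,\Big(\frac sr\Big)^{\frac d2}\Big\}[T]_s\,\cM_2f(x).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) use H\"older's inequality, duality, and the fact that the convolution of $(1+|k|)^{-d-1}$ with itself on $\IZ^d$ is bounded by a multiple of $(1+|k|)^{-d-1}$. Item (2) is Young's inequality on $\IZ^d$ combined with $\ell^q\subset\ell^p$. For the display in (3), cover $Q$ and $Q'$ by $O((t/s)^d)$ cubes of side length $s$ and apply Schur's test. Together with (2) for nearby cubes this gives $[T]_t\lesssim[T]_s$, and the other bound follows by enlarging the cubes. Item (4) follows from (3) if $s\leq r$, and by enlarging $Q$ to side length $s$ if $s>r$.
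\end{proof}

The next lemma is the theorem of Jaffard and Baskakov~\cite{Jaffard,Baskakov}. We need uniform constants, so we include a proof based on the band matrix argument of \cite{DMS}.

\begin{lemma}\label{lem:Jaffard}
If $T$ is invertible on $\L^2$ and $[T]_1+\|T^{-1}\|\leq M$, then $[T^{-1}]_1\leq C(d,M)$.
\end{lemma}

\begin{proof}
Fix a grid of cubes of side length $\ell\geq1$. Let $T_0$ be the sum of the operators $\one_QT\one_{Q'}$ over all pairs of equal or touching cubes, and let $T_1=T-T_0$. Lemma~\ref{lem:rules} gives $\|T_1\|\lesssim[T_1]_\ell\lesssim M/\ell$. Hence, for large $\ell$, we have $\|T_0\|,\|T_0^{-1}\|\leq M'$ with $M'=M'(d,M)$, and
\begin{align*}
T_0^{-1}=M'^{-2}\sum_{n\geq0}(1-M'^{-2}T_0^*T_0)^nT_0^*.
\end{align*}
The $n$-th term has norm at most $M'(1-M'^{-4})^n$ and only couples cubes that are at most $2n+1$ steps apart. So $[T_0^{-1}]_\ell$ is bounded independently of $\ell$. For a sufficiently large $\ell=\ell(d,M)$, the series $T^{-1}=\sum_n(-T_0^{-1}T_1)^nT_0^{-1}$ therefore converges with respect to $[\,\cdot\,]_\ell$. Lemma~\ref{lem:rules}(3) returns us to scale $1$.
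\end{proof}

\subsection{Hypercontractivity without loss of decay}

For semigroups, an absorption argument can replace interpolation.

\begin{proposition}\label{prop:noloss}
Let $2<p\leq\infty$ and let $(T(\tau))_{\tau>0}$ be a semigroup on $\L^2$ with $[T(t^2)]_t\lesssim1$ and $\|T(t^2)\|_{\L^2\to\L^p}\lesssim t^{-d(\frac12-\frac1p)}$ for all $t>0$. Then $[T(t^2)]_t^{2,p}\lesssim1$.
\end{proposition}

\begin{proof}
For $M\geq1$ and a cube $Q$ put
\begin{align*}
\|h\|_{Q,M}\coloneqq\inf_{h=h_1+h_2}\bigg\{\bigg(\fint_Q|h_1|^p\bigg)^{\frac1p}+M\bigg(\fint_Q|h_2|^2\bigg)^{\frac12}\bigg\}.
\end{align*}
Let $D_M$ be the least constant such that $\|T(t^2)f\|_{Q,M}\leq D_MP_Qf$ for all $t$, all $f$ and all cubes $Q$ of side length $t$. Choosing $h_1=0$ shows $D_M<\infty$.

Fix such a cube and an integer $n\geq2$. Put $s=t/n$ and $g=T(t^2-s^2)f$, so that $P_Qg\lesssim P_Qf$ uniformly in $n$. Split $g=g_1+g_2$ with $g_1=\one_{3Q}g$. Hypercontractivity gives
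\begin{align*}
\|T(s^2)g_1\|_{Q,M}\lesssim n^{d/2}P_Qg.
\end{align*}
Now divide $Q$ and its translates $Q+tk$ into cubes of side length $s$. If $R\subset Q$ is one of them and $|k|_\infty\geq2$, then each of the $n^d$ subcubes of $Q+tk$ enters $P_Rg_2$ with a weight $\lesssim(n|k|)^{-d-1}$. The Cauchy--Schwarz inequality gives $P_Rg_2\lesssim n^{-1}P_Qg$. Gluing decompositions on the cubes $R$, we obtain
\begin{align*}
\|T(s^2)g_2\|_{Q,M}\leq2\max_R\|T(s^2)g_2\|_{R,M}\lesssim n^{-1}D_MP_Qg.
\end{align*}
Thus $D_M\leq Cn^{d/2}+Cn^{-1}D_M$ with $C$ independent of $n$ and $M$. Taking $n\geq2C$ bounds $D_M$ uniformly in $M$. We let $M\to\infty$ and use Fatou's lemma.
\end{proof}

Finally, we quote an extrapolation theorem of Auscher and Martell. It is \cite[Thm.~3.1]{AM}, applied to $|F|^2\in\L^1$ with Lebesgue measure.

\begin{proposition}\label{prop:AM}
Let $2<p<p_0<\infty$ and $F,f\in\L^2$. Suppose that on every cube $Q$ we can write $F=G_Q+H_Q$ such that for all $x\in Q$,
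\begin{align*}
\bigg(\fint_Q|G_Q|^2\bigg)^{\frac12}\leq C\cM_2f(x)\qquad\text{and}\qquad\bigg(\fint_Q|H_Q|^{p_0}\bigg)^{\frac1{p_0}}\leq C\cM_2F(x).
\end{align*}
Then $\|F\|_{\L^p}\leq C'\|f\|_{\L^p}$, where $C'$ depends only on $C,d,p,p_0$.
\end{proposition}

\section{Decay estimates for the Stokes resolvent}\label{sec:resolvent}

We now compare $A$ with the Laplacian. Define
\begin{align*}
U_1(\lambda)&=\lambda(\lambda+\tA)^{-1},&U_2(\lambda)&=\lambda^{1/2}\nabla(\lambda+A)^{-1}\IP,\\
U_3(\lambda)&=\lambda^{1/2}(\lambda+A)^{-1}\IP\div,&U_4(\lambda)&=\nabla(\lambda+A)^{-1}\IP\div.
\end{align*}

\begin{proposition}\label{prop:resolvent}
Let $\theta<\pi-\omega_0$. Then $[U_i(\lambda)]_{|\lambda|^{-1/2}}\lesssim1$ for all $\lambda\in\S_\theta$ and $1\leq i\leq4$.
\end{proposition}

\begin{proof}
Assume $|\lambda|=1$ and put $R=(\lambda-\Delta)^{-1}$, $\Pi=\nabla R\IP\div$ and $b=\mu-\Id$. The operators $R-\lambda^{-1}$, $\nabla R\IP$, $R\IP\div$ and $\Pi$ are Fourier multipliers whose symbols satisfy
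\begin{align*}
|\partial^\alpha m(\xi)|\lesssim_\alpha\min\{1,|\xi|\}\,|\xi|^{-|\alpha|}.
\end{align*}
A dyadic decomposition bounds their kernels off the origin by $\sum_{j\in\IZ}2^{j(d+1)}(1+2^j|x|)^{-d-2}\lesssim|x|^{-d-1}$. Since they are bounded on $\L^2$, all of them satisfy $[\,\cdot\,]_1\lesssim1$. So does multiplication by $b$.

The function $u=(\lambda+A)^{-1}\IP(f+\div F)$ satisfies
\begin{align}\label{eq:compare}
u=R\IP\big(f+\div(F+b\nabla u)\big).
\end{align}
For $f=0$ this gives $U_4-\Pi=\Pi bU_4$. Exchanging the roles of $\mu$ and $\Id$ gives $U_4-\Pi=U_4b\Pi$. Consequently, $1-\Pi b$ is invertible on $\L^2$ with inverse $1+U_4b$, which is bounded by \eqref{eq:LM}. Lemma~\ref{lem:Jaffard} yields $[(1-\Pi b)^{-1}]_1\lesssim1$. From \eqref{eq:compare} we read off
\begin{align*}
U_4&=(1-\Pi b)^{-1}\Pi,&U_2&=\lambda^{1/2}(1-\Pi b)^{-1}\nabla R\IP,\\
U_3&=\lambda^{1/2}R\IP\div(1+bU_4),&U_1&=\lambda R+\lambda^{1/2}R\IP\div bU_2.
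\end{align*}
The claim follows from Lemma~\ref{lem:rules}(1).
\end{proof}

\begin{corollary}\label{cor:L2}
Let $\beta<\frac\pi2-\omega_0$, $z\in\S_\beta$, $t=|z|^{1/2}$ and $j\geq1$. Then
\begin{align*}
[e^{-z\tA}]_t+[t\nabla e^{-zA}\IP]_t+[(zA)^je^{-zA}\IP]_t\lesssim_j1.
\end{align*}
\end{corollary}

\begin{proof}
On $\gamma_z$ we have $|\lambda|^{-1/2}\leq t$, so $[U_i(\lambda)]_t\lesssim1$ by Lemma~\ref{lem:rules}(3). Formula \eqref{eq:Cauchy} now bounds the first two terms and $[(z\tA)^je^{-z\tA}]_t$. The last operator differs from $(zA)^je^{-zA}\IP$ by $(-z\Delta)^je^{z\Delta}(1-\IP)$, which for $|z|=1$ is a multiplier of the type just considered.
\end{proof}

\begin{remark}\label{rem:optimal}
The exponent $d+1$ in \eqref{eq:decay} is optimal, even for $\mu=(1+\epsilon\chi)\Id$ with $0\leq\chi\in\C_c^\infty$. Choose $\chi$ and $\psi\in\C^\infty_{c,\sigma}$ with $\int\chi\sym\nabla\psi\neq0$, and let $f=(1-\Delta)\psi$ and $u=(1+A)^{-1}f$. As $\epsilon\to0$ we have $u\to\psi$ in $\W^{1,2}$, so for small $\epsilon>0$ the trace-free matrix $M=\int\chi\nabla u$ has $\sym M\neq0$. A larger exponent in \eqref{eq:decay} for $q=p=2$ would give $(1+|x|)u\in\L^1$ by the Laplace transform, hence $\widehat u\in\C^1$. By \eqref{eq:compare},
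\begin{align*}
(1+|\xi|^2)\widehat u(\xi)=\widehat f(\xi)+i\epsilon\Big(M\xi-\frac{M\xi\cdot\xi}{|\xi|^2}\xi\Big)+O(|\xi|^2).
\end{align*}
The bracket is homogeneous of degree one, so it would be linear. This forces $\sym M=0$, a contradiction.
\end{remark}

\section{$\L^p$-theory for the Stokes semigroup}\label{sec:semigroup}

In this section we upgrade Corollary~\ref{cor:L2} by local regularity. Since the upgrade is local, it preserves the order of decay.

\subsection{Inhomogeneous local estimates}

We use a comparison argument in the spirit of \cite{CP}. For a cube $Q$ of side length $\ell$, let $B_Q$ be the concentric ball of radius $2\sqrt d\,\ell$.

\begin{lemma}\label{lem:local}
Let $2\leq q\leq p\leq\infty$ with $\frac1q-\frac1p<\frac1d$, and assume $(\RH^m_p)$. If $Q_0$ is a unit cube and $u$ solves $Au=f$ in $B_{Q_0}$, then
\begin{align*}
\|\nabla^mu\|_{\L^p(Q_0)}\lesssim\|\nabla^mu\|_{\L^2(B_{Q_0})}+\|f\|_{\L^q(B_{Q_0})}.
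\end{align*}
\end{lemma}

\begin{proof}
Let $Q$ be a dyadic subcube of $Q_0$ with side length $\ell$ and parent $\widehat Q$. Then $Q\subset\frac12B_Q$ and $B_Q\subset B_{\widehat Q}$. Let $w_Q\in\W^{1,2}_{0,\sigma}(B_Q)$ solve $Aw_Q=f$ in $B_Q$. The energy estimate and Poincar\'e's inequality give
\begin{align}\label{eq:energy}
\|\nabla^mw_Q\|_{\L^2(B_Q)}\lesssim\ell^{2-m}\|f\|_{\L^2(B_Q)}.
\end{align}
Let $W_j=\sum_Q\one_Q\nabla^mw_Q$, where $Q$ runs through the cubes with $\ell=2^{-j}$. The balls $B_Q$ of one generation have bounded overlap, so $W_j\to0$ in $\L^2(Q_0)$ and
\begin{align*}
\nabla^mu=\nabla^m(u-w_{Q_0})+\sum_{j\geq1}(W_{j-1}-W_j)\qquad\text{in }Q_0.
\end{align*}
Since $u-w_{Q_0}$ is a null solution, the first term is controlled by $(\RH^m_p)$ and \eqref{eq:energy}. Likewise, $w_{\widehat Q}-w_Q$ is a null solution in $B_Q$, whence
\begin{align*}
\|W_{j-1}-W_j\|_{\L^p(Q)}\lesssim\ell^{2-m-d(\frac1q-\frac1p)}\|f\|_{\L^q(B_{\widehat Q})}.
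\end{align*}
We sum over the cubes of one generation, using $\ell^q\subset\ell^p$, and then over $j$. The series converges because the exponent of $\ell$ is positive.
\end{proof}

\begin{corollary}\label{cor:local}
Assume $(\RH^m_p)$ for some $2\leq p\leq\infty$. There is $\Lambda=\Lambda(d)$ such that for all unit cubes $Q$, all $v\in\dom(A^d)$ and all $c\in\IC^d$,
\begin{align*}
\|\nabla^m(v-c)\|_{\L^p(Q)}\lesssim\|\nabla^m(v-c)\|_{\L^2(\Lambda Q)}+\sum_{j=1}^d\|A^jv\|_{\L^2(\Lambda Q)}.
\end{align*}
\end{corollary}

\begin{proof}
Put $\frac1{p_j}=\frac1p+\frac jd(\frac12-\frac1p)$ for $0\leq j\leq d$. All $(\RH^0_{p_j})$ hold. Apply Lemma~\ref{lem:local} to $v-c$ with $q=p_1$. Then apply it with $m=0$ and the exponents $p_{j+1}\leq p_j$ to $A^jv$ for $j=1,\dots,d-1$, each time covering the enlarged set by unit cubes.
\end{proof}

\subsection{Decay and smoothing}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
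Assume $|z|=1$. Let $2\leq p\leq\infty$ be such that $(\RH^0_p)$ holds, and let $Q$ be a unit cube. Write $u=e^{-z\tA}f=v+h$ with $v=e^{-zA}\IP f$ and $h=e^{z\Delta}(1-\IP)f$. The kernel of $\nabla e^{z\Delta}(1-\IP)$ is bounded by $C(1+|x|)^{-d-1}$, so $\|\nabla h\|_{\L^\infty(Q)}\lesssim P_Qf$. Corollary~\ref{cor:local} with $c=v_Q$, Poincar\'e's inequality and Corollary~\ref{cor:L2} give
\begin{align*}
\|u\|_{\L^p(Q)}&\leq|u_Q|+\|h-h_Q\|_{\L^\infty(Q)}+\|v-v_Q\|_{\L^p(Q)}\\
&\lesssim\|u\|_{\L^2(Q)}+\|\nabla h\|_{\L^\infty(Q)}+\|\nabla v\|_{\L^2(\Lambda Q)}+\sum_{j=1}^d\|A^jv\|_{\L^2(\Lambda Q)}\lesssim P_Qf.
\end{align*}
Thus $[e^{-z\tA}]_1^{2,p}\lesssim1$. In the same way, $(\RH^1_p)$ implies $[\nabla e^{-zA}\IP]_1^{2,p}\lesssim1$. If $1\leq q\leq2$ and $A^*$ satisfies $(\RH^0_{q'})$, then duality gives $[e^{-z\tA}]_1^{q,2}\lesssim1$. The factorizations
\begin{align*}
e^{-z\tA}=e^{-\frac z2\tA}e^{-\frac z2\tA}\qquad\text{and}\qquad\nabla e^{-zA}\IP=(\nabla e^{-\frac z2A}\IP)\,e^{-\frac z2\tA}
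\end{align*}
and Lemma~\ref{lem:rules}(1) yield the off-diagonal estimates for $q\leq2\leq p$, and then for all $q\leq p$ in the stated ranges. Lemma~\ref{lem:rules}(2) gives the global estimates.

If $d=2$, then $A$ and $A^*$ satisfy $(\RH^0_\infty)$ by Lemma~\ref{lem:open}, so $q=1$ and $p=\infty$ are admissible. For these exponents, \eqref{eq:decay} is the kernel bound by the Dunford--Pettis theorem.
\end{proof}

\section{$\H^\infty$-calculus and Riesz transform}\label{sec:calculus}

We treat the functional calculus, the Riesz transform and its adjoint together, following the scheme of \cite{Auscher}.

\begin{proposition}\label{prop:calculus}
In both Theorem~\ref{thm:semigroup} and Theorem~\ref{thm:gradient}, (a) implies (b).
\end{proposition}

\begin{proof}
We may assume $\omega_0<\vartheta<\varrho<\frac\pi2$. Let $\varphi\in\H^\infty(\S_\varrho)$ satisfy $|\varphi|\leq1$ and, for the moment, $|\varphi(\lambda)|\leq C_\varphi\min\{|\lambda|,|\lambda|^{-1}\}$. Put
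\begin{align*}
T_1(\varphi)=\varphi(\tA),\qquad T_2(\varphi)=\nabla A^{-1/2}\varphi(A)\IP,\qquad T_3(\varphi)=\varphi(A)A^{-1/2}\IP\div.
\end{align*}
Each $T_i(\varphi)$ is the Cauchy integral of $\varphi(\lambda)U_i(-\lambda)$ over $\partial\S_\vartheta$ against a measure of modulus $\frac{|\d\lambda|}{2\pi|\lambda|}$. Up to sign, $T_3$ is the adjoint of an operator $T_2$ for $A^*$. So by \eqref{eq:Kato}, all three have $\L^2$-norm $\lesssim\|\varphi\|_\infty$.

Let $2<p<p_0$, where $p_0<p_+(A)$ if $i\in\{1,3\}$ and $p_0<q_+(A)$ if $i=2$. We claim that $F=T_i(\varphi)f$ satisfies $\|F\|_{\L^p}\lesssim\|f\|_{\L^p}$, independently of $C_\varphi$. For a cube $Q$ of side length $r$ put $\psi(\lambda)=\varphi(\lambda)(1-e^{-r^2\lambda})^d$, $G_Q=T_i(\psi)f$ and $H_Q=F-G_Q$. Fix $x\in Q$. We verify the hypotheses of Proposition~\ref{prop:AM}.

\smallskip\noindent\textbf{Step 1: The term $G_Q$.} The contribution of $\one_{3Q}f$ is controlled by the $\L^2$-bound. For the remaining part, $|\psi(\lambda)|\lesssim\min\{1,(r^2|\lambda|)^d\}$. With $s=|\lambda|^{-1/2}$, Proposition~\ref{prop:resolvent} and Lemma~\ref{lem:rules}(4) bound its quadratic mean over $Q$ by a multiple of
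\begin{align*}
\cM_2f(x)\int_0^\infty\min\Big\{1,\Big(\frac rs\Big)^{2d}\Big\}\max\Big\{\frac sr,\Big(\frac sr\Big)^{\frac d2}\Big\}\frac{\d s}s\lesssim\cM_2f(x).
\end{align*}

\noindent\textbf{Step 2: The term $H_Q$ for $i\in\{1,3\}$.} Here $H_Q$ is a linear combination of $e^{-kr^2\tA}F$ with $1\leq k\leq d$. Theorem~\ref{thm:decay} gives $(\fint_Q|H_Q|^{p_0})^{1/p_0}\lesssim P_QF\lesssim\cM_2F(x)$.

\smallskip\noindent\textbf{Step 3: The term $H_Q$ for $i=2$.} Assume $r=1$. Now $F=\nabla g$ with $g=A^{-1/2}\varphi(A)\IP f\in\W^{1,2}_\sigma$, and $H_Q$ is a linear combination of $\nabla v$ with $v=e^{-kA}g$, $1\leq k\leq d$. Insert
\begin{align*}
\lambda(\lambda+A)^{-1}g=g+(\lambda+A)^{-1}\IP\div(\mu F)
\end{align*}
into \eqref{eq:Cauchy}. For $j\geq1$ we obtain
\begin{align*}
\nabla v=F+\frac1{2\pi i}\int_{\gamma_k}e^{k\lambda}U_4(\lambda)\mu F\,\frac{\d\lambda}\lambda,\qquad A^jv=\frac1{2\pi i}\int_{\gamma_k}\frac{(-\lambda)^j}{\lambda^{1/2}}e^{k\lambda}U_3(\lambda)\mu F\,\frac{\d\lambda}\lambda.
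\end{align*}
As in Corollary~\ref{cor:L2}, the $\L^2(\Lambda Q)$-norms of these functions are $\lesssim P_QF$. Corollary~\ref{cor:local} with $m=1$ gives $\|\nabla v\|_{\L^{p_0}(Q)}\lesssim\cM_2F(x)$. This proves the claim.

\smallskip\noindent\textbf{Step 4: Conclusion.} Applying the claim to $A^*$ and dualizing, we bound $T_1$ and $T_2$ for $p_-(A)<p<2$ as well. For a general $\varphi\in\H^\infty(\S_\varrho)$ we use these bounds for $\varphi\varphi_j$, where $\varphi_j(\lambda)=e^{-\lambda/j}-e^{-j\lambda}$. We have $|\varphi_j|\leq2$ and $\varphi_j(A)\to\Id$ strongly on $\L^2_\sigma$, so Fatou's lemma completes the proof. The Riesz transform corresponds to $T_2$ with $\varphi=1$.
\end{proof}

\section{Necessity of the ranges}\label{sec:necessity}

We now go back from global bounds to local ones. No integrability is lost in this step, so Gehring's lemma will exclude the endpoints.

\begin{lemma}\label{lem:necessity}
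Let $m\in\{0,1\}$ and $2\leq q\leq p<\infty$. Assume $(\RH^0_q)$ and
\begin{align}\label{eq:hyp}
\|t^m\nabla^m(1+t^2A)^{-1}f\|_{\L^p}\lesssim t^{-d(\frac1q-\frac1p)}\|f\|_{\L^q}\qquad(t>0,\ f\in\L^2_\sigma\cap\L^q).
\end{align}
Then $(\RH^m_p)$ holds.
\end{lemma}

\begin{proof}
By scaling, covering and, if $m=1$, subtracting a constant, it suffices to prove $\|\nabla^mu\|_{\L^p(B_1)}\lesssim1$ for null solutions in $B_{10}$ with $\|u\|_{\L^2(B_{10})}=1$. Let $v=\mathcal T_4u$. By Lemma~\ref{lem:Cacc}, $(\RH^0_q)$ and \eqref{eq:trunc}, we have $\|v\|_{\W^{1,2}}+\|v\|_{\L^q}\lesssim1$.

Let $H\in\C_c^\infty(B_1)$ with $\|H\|_{\L^{p'}}=1$, and put $w=(1+A^*)^{-1}\IP(\nabla^m)^*H$. The dual form of \eqref{eq:hyp} gives $\|w\|_{\L^{q'}}\lesssim1$. Since $v=u$ in $B_4$ and $\mathcal T_2w\in\W^{1,2}_{0,\sigma}(B_4)$, we have $\fa(v,\mathcal T_2w)=0$. Therefore
\begin{align*}
\langle\nabla^mu,H\rangle=\langle v,(1+A^*)w\rangle=\langle v,w\rangle+\fa(v,w-\mathcal T_2w).
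\end{align*}
The first term is bounded by H\"older's inequality. By \eqref{eq:trunc}, the second is $\lesssim\|w\|_{\W^{1,2}(B_5\setminus B_2)}$. In every ball disjoint from $B_1$, the function $w$ solves $A^*w=-w$. So Lemma~\ref{lem:Cacc} for $A^*$ gives $\|w\|_{\W^{1,2}(B_5\setminus B_2)}\lesssim\|w\|_{\L^1(B_6)}\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semigroup}]
All statements hold for $p=2$, and by duality we may assume $p>2$. Proposition~\ref{prop:calculus} shows that (a) implies (b). The implications from (b) to (c) and from (c) to (d) are immediate, and (e) follows from (d) by the Laplace transform.

\smallskip\noindent\textbf{(e) implies (f).} We use a variant of Nash's argument. Let $\gamma=d(\frac12-\frac1p)$ and $R_t=(1+t^2A^*)^{-1}$, and fix an integer $N>1+\frac\gamma2$. For $g\in\L^2_\sigma$ with $\|g\|_{\L^{p'}}=1$ put $Y(t)=\sup_{s\leq t}s^\gamma\|R_s^Ng\|_{\L^2}<\infty$. By \eqref{eq:LM} and the identity
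\begin{align*}
R_t^{N-1}=(N-1)\int_0^1\tau^{N-2}R^N_{t\sqrt\tau}\,\d\tau,
\end{align*}
we have $\|\nabla R_t^Ng\|_{\L^2}\lesssim t^{-1}\|R_t^{N-1}g\|_{\L^2}\lesssim t^{-1-\gamma}Y(t)$. By (e) and duality, $\|R_t^Ng\|_{\L^{p'}}\lesssim1$. The Gagliardo--Nirenberg inequality $\|h\|_{\L^2}\lesssim\|\nabla h\|_{\L^2}^\alpha\|h\|_{\L^{p'}}^{1-\alpha}$ with $\alpha=\frac\gamma{1+\gamma}$ now gives $Y(t)\lesssim Y(t)^\alpha$, so $Y(t)\lesssim1$. Since $(1+t^2A^*)^Ne^{-t^2A^*}$ is uniformly bounded on $\L^2_\sigma$, we get $\|e^{-t^2A^*}g\|_{\L^2}\lesssim t^{-\gamma}$. This is the dual form of (f).

\smallskip\noindent\textbf{(f) implies (a).} The heat semigroup also satisfies (f), hence so does $e^{-t\tA}$. Corollary~\ref{cor:L2} and Proposition~\ref{prop:noloss} give $[e^{-t^2\tA}]_t^{2,p}\lesssim1$. Suppose that $p\geq p_+\coloneqq p_+(A)$, and choose $2\leq q<p_+$ with $\frac1q-\frac1{p_+}<\frac1d$. By Lemma~\ref{lem:rules}, we have $\|e^{-t^2\tA}\|_{\L^q\to\L^{p_+}}\lesssim t^{-d(\frac1q-\frac1{p_+})}$. The Laplace transform yields \eqref{eq:hyp} with $m=0$ and $p_+$ in place of $p$. So $(\RH^0_{p_+})$ holds by Lemma~\ref{lem:necessity}, which contradicts Lemma~\ref{lem:open}.
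\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
By Proposition~\ref{prop:calculus} and Theorem~\ref{thm:decay}, (a) implies (b) and (c). Clearly (c) implies (d), and (d) implies (e) by the Laplace transform. Assume now that (b) or (e) holds and (a) fails. By interpolation with $\L^2$, we may assume $p=q_+(A)$ or $p=p_-(A)$. By Theorem~\ref{thm:semigroup}, the operators $\Psi_t=tA^{1/2}(1+t^2A)^{-1}$ form an $\L^s$-bounded family for $p_-(A)<s<p_+(A)$.

\smallskip\noindent\textbf{Case 1: $p=q_+(A)$.} Then $p<p_+(A)$ by Lemma~\ref{lem:open}. Since $t\nabla(1+t^2A)^{-1}=\nabla A^{-1/2}\Psi_t$, (e) holds in either case. Lemma~\ref{lem:necessity} with $m=1$ and $q=p$ gives $(\RH^1_p)$, which contradicts Lemma~\ref{lem:open}.

\smallskip\noindent\textbf{Case 2: $p=p_-(A)$.} As $p>1$, Lemma~\ref{lem:open} for $A^*$ shows that $d\geq3$ and $p<p^*<2$. We claim that
\begin{align}\label{eq:pstar}
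\|(1+t^2A)^{-1}f\|_{\L^{p^*}}\lesssim t^{-1}\|f\|_{\L^p}\qquad(f\in\L^2_\sigma\cap\L^p).
\end{align}
Under (e) this is Sobolev's inequality. Under (b), write $\nabla A^{-1/2}f=\nabla g$ with the solenoidal field $g=\Delta^{-1}\div(\nabla A^{-1/2}f)$. By the Hardy--Littlewood--Sobolev inequality, $g\in\L^{p^*}\cap\L^{2^*}\subset\L^2$ and $\|g\|_{\L^{p^*}}\lesssim\|f\|_{\L^p}$. By \eqref{eq:Kato} we have $f=A^{1/2}g$, so $(1+t^2A)^{-1}f=t^{-1}\Psi_tg$ and \eqref{eq:pstar} follows.

The dual form of \eqref{eq:pstar} is \eqref{eq:hyp} for $A^*$ with $m=0$ and the exponents $(p^*)'<p'=p_+(A^*)$. Hence $A^*$ satisfies $(\RH^0_{p'})$, which again contradicts Lemma~\ref{lem:open}.
\end{proof}

\section{Dependence on the ellipticity ratio}\label{sec:size}

This section contains the proof of Theorem~\ref{thm:size}.

\subsection{Lower bounds}

We write the solution operator of the stationary problem as an integral of operators that are contractive on $\L^2$ and grow at a controlled rate on another $\L^p$-space.

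\begin{proof}[Proof of Theorem~\ref{thm:size}(1)]
The multiplier $\Pi_0=\nabla\Delta^{-1}\IP\div$ is the orthogonal projection of $\L^2(\IR^d;\IC^{d\times d})$ onto the closure of $\nabla\W^{1,2}_\sigma$. Put $S=\Pi_0(\mu-\mu_\bullet)\Pi_0$. By G\r{a}rding's inequality, $S$ is accretive on $\L^2$. For $\frac12-\frac1{p_0}=\frac1{2d}$, Mikhlin's theorem gives $\|S\|_{\L^{p_0}\to\L^{p_0}}\leq M\mu^\bullet$ with $M=M(d)\geq1$. Let $0<\theta<1$ and $\frac12-\frac1p=\frac\theta{2d}$.

For $s>0$ the operator $e^{-sS}$ has norm at most $1$ on $\L^2$ and at most $e^{sM\mu^\bullet}$ on $\L^{p_0}$. So its norm on $\L^p$ is at most $e^{s\theta M\mu^\bullet}$, and
\begin{align*}
(\mu_\bullet+S)^{-1}=\int_0^\infty e^{-s\mu_\bullet}e^{-sS}\,\d s
\end{align*}
is bounded for the $\L^p$-norm if $\theta<(M\kappa)^{-1}$. If $A$ is self-adjoint, then $S=S^*\geq0$, and we use instead
\begin{align*}
(\mu_\bullet+S)^{-1}=\mu_\bullet^{-1/2}\int_0^\infty e^{-s\sqrt{\mu_\bullet}}\cos(s\sqrt S)\,\d s.
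\end{align*}
Here $\cos(s\sqrt S)=\sum_k(-s^2S)^k/(2k)!$ has norm at most $1$ on $\L^2$ and at most $e^{s\sqrt{M\mu^\bullet}}$ on $\L^{p_0}$. So $\theta<(M\kappa)^{-1/2}$ suffices in this case.

Fix such a $\theta$. Let $u=(1+t^2A)^{-1}f$ and $G=(\mu_\bullet+S)\nabla u=\Pi_0\mu\nabla u=-\nabla\Delta^{-1}Au$. Then $\|G\|_{\L^2}\lesssim t^{-1}\|f\|_{\L^2}$ and $\|\nabla G\|_{\L^2}=\|Au\|_{\L^2}\lesssim t^{-2}\|f\|_{\L^2}$. The Gagliardo--Nirenberg inequality yields
\begin{align*}
\|t\nabla u\|_{\L^p}\lesssim\|tG\|_{\L^p}\lesssim t^{-d(\frac12-\frac1p)}\|f\|_{\L^2}.
\end{align*}
Lemma~\ref{lem:necessity} with $m=1$ and $q=2$ gives $(\RH^1_p)$. This is the bound for $q_+(A)$. The bounds for $p_\pm(A)$ follow from $p_+\geq q_+^*$, applied to $A$ and $A^*$.
\end{proof}

\subsection{Upper bounds}

From now on $r=|x|$, $\hat x=x/r$, $0<\delta\leq\frac14$ and $a=\frac d2-\delta$. Fields that are homogeneous of degree $-a$ and smooth off the origin belong to $\L^2_{\mathrm{loc}}$. Since $a<d-1$, such a field is divergence-free in $\IR^d$ as soon as it is divergence-free off the origin.

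\begin{proof}[Proof of Theorem~\ref{thm:size}(2)]
Let $Jx=(-x_2,x_1,0,\dots,0)$ and $u=r^{-a}Jx$. Then $\div u=0$, and
\begin{align*}
E\coloneqq\nabla u=r^{-a}(J-aJ\hat x\otimes\hat x),\qquad\div E=-a(d-a)r^{-a-1}J\hat x.
\end{align*}
Moreover, $r^{2a}|E|^2=2+(a^2-2a)|J\hat x|^2\geq1$. Define
\begin{align*}
\tau=\frac{a(d-a)}{d-2a}\,r^{-a}\big(J\hat x\otimes\hat x+(1-a)\,\hat x\otimes J\hat x\big).
\end{align*}
We have $\div(r^{-a}J\hat x\otimes\hat x)=(d-1-a)r^{-a-1}J\hat x$ and $\div(r^{-a}\hat x\otimes J\hat x)=r^{-a-1}J\hat x$, so $\div(E+\tau)=0$. We also have $\tau\cdot E=0$ and $|\tau|\lesssim\delta^{-1}|E|$. Consider
\begin{align*}
\mu_1G=G+\frac{(E\cdot G)\tau-(\tau\cdot G)E}{|E|^2},\qquad\mu_2G=G+\frac{(E+2\tau)\cdot G}{|E|^2}(E+2\tau).
\end{align*}
Both satisfy Assumption~\ref{ass} with $\mu_\bullet=1$, and $\mu_2$ is symmetric. Their norms are $\lesssim\delta^{-1}$ and $\lesssim\delta^{-2}$, respectively. As $\mu_1E=E+\tau$ and $\mu_2E=2(E+\tau)$, the field $u$ is a null solution for both.

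Near the origin, $\nabla u\notin\L^{d/a}$, and $u\notin\L^{d/(a-1)}$ if $d\geq3$. Hence $\frac12-\frac1{q_+}\leq\frac\delta d$ and $\frac12-\frac1{p_+}\leq\frac1d+\frac\delta d$, the latter being trivial for $d=2$. For large $\kappa$ we choose $\delta$ as a suitable multiple of $\kappa^{-1}$ or $\kappa^{-1/2}$. For bounded $\kappa$ there is nothing to prove.
\end{proof}

\section{Two-phase fluids}\label{sec:fluid}

In this section $d\geq3$, and all fields are real. We first describe pairs of strain and stress that a fine mixture of the two fluids can produce on average. Then we construct a singular flow that consists of such pairs. The coefficients $\nu\,\cE$ satisfy Assumption~\ref{ass} with $\mu_\bullet=\frac12$ and $\mu^\bullet=K$ by Korn's inequality.

\subsection{Laminates}

Let $\IM$ be the image under $\cE$ of the trace-free matrices. For a unit vector $\bn$ let $V_\bn=\{\cE(\mathbf a\otimes\bn):\mathbf a\perp\bn\}\subset\IM$, and let $\Gamma_\bn$ be the orthogonal projection onto $V_\bn$. Its orthogonal complement $V_\bn^\perp$ in $\IM$ consists of the matrices in $\IM$ that have $\bn$ as an eigenvector.

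A \emph{perturbation} in an open set $U$ is a pair $W=(\cE\nabla v,\tau^\circ)$ with $v\in\C^\infty_{c,\sigma}(U)$, $\tau\in\C_c^\infty(U;\IR^{d\times d})$ and $\div\tau=0$. Put $\Phi(E,S)=\min\{|S-E|,|S-KE|\}$. Let $\cZ$ be the set of all $Z\in\IM\times\IM$ with
\begin{align*}
\inf_W\|\Phi(Z+W)\|_{\L^2((0,1)^d)}=0,
\end{align*}
where $W$ runs through the perturbations in $(0,1)^d$. It contains all pairs $(E,E)$ and $(E,KE)$. The next lemma is the usual oscillation argument.

\begin{lemma}\label{lem:relax}
\begin{enumerate}
\item Let $U$ be bounded and open, let $Z\in\L^2(U)$ take values in $\cZ$, and let $\epsilon>0$. There is a perturbation $W$ in $U$ with $\|\Phi(Z+W)\|_{\L^2(U)}+\|v\|_{\L^2(U)}<\epsilon$.
\item If $Z_1,Z_2\in\cZ$ and $Z_1-Z_2\in V_\bn\times V_\bn^\perp$ for some $\bn$, then $\cZ$ contains the segment joining $Z_1$ and $Z_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
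(1) Since $\Phi$ is Lipschitz and $0\in\cZ$, we may assume that $Z$ is constant on each of finitely many disjoint cubes in $U$ and zero elsewhere. For each value of $Z$ choose an almost optimal pair $v,\tau$ in $(0,1)^d$. Divide the corresponding cube into cubes of small side length $\ell$ and insert translates of $\ell v(\cdot/\ell)$ and $\tau(\cdot/\ell)$.

(2) Write $Z_1-Z_2=(\cE(\mathbf a\otimes\bn),T^\circ)$ with $\mathbf a\perp\bn$ and $T\bn=0$, and let $Z=\theta Z_1+(1-\theta)Z_2$. Let $h_0$ be the $1$-periodic function equal to $1-\theta$ on $(0,\theta)$ and to $-\theta$ on $(\theta,1)$. It has mean zero, so there is a smooth periodic $h$ with $h''$ close to $h_0$ in $\L^2(0,1)$. Take $\chi\in\C_c^\infty((0,1)^d)$ with $0\leq\chi\leq1$ and $\chi=1$ off a set of small measure. Define
\begin{align*}
v_i&=j^{-2}\sum_\beta\partial_\beta\big[\chi\,h(j\bn\cdot x)\big](\mathbf a_i\bn_\beta-\bn_i\mathbf a_\beta),\\
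\tau_{i\alpha}&=j^{-1}\sum_\beta\partial_\beta\big[\chi\,h'(j\bn\cdot x)\big](T_{i\alpha}\bn_\beta-T_{i\beta}\bn_\alpha).
\end{align*}
Both are divergence-free by antisymmetry, and $W=\chi\,h''(j\bn\cdot x)(Z_1-Z_2)+O(1/j)$. Hence $Z+W$ can be made arbitrarily close in $\L^2$ to $Z+h_0(j\bn\cdot x)(Z_1-Z_2)$, which takes only the values $Z_1$ and $Z_2$. Apply (1) to this function and add the two perturbations.
\end{proof}

For an orthonormal basis $\cB$ of $\IR^d$, let $D_\cB E$ be the diagonal part of $E$ in that basis. Let $\sigma_0=1$ if $\cE=\Id$ and $\sigma_0=2$ if $\cE=\sym$, and put
\begin{align*}
\rho=\frac{K-1}{d+1},\qquad\alpha_1=1+\frac\rho{1+\sigma_0\rho}\in[1,2],\qquad\alpha_2=\frac{\sigma_0\rho^2}{1+\sigma_0\rho}.
\end{align*}
The following is an instance of sequential lamination; compare \cite{FM}.

\begin{lemma}\label{lem:laminate}
Let $E\in\IM$ and let $T$ lie in the convex hull of the matrices $\alpha_2D_\cB E$, where $\cB$ ranges over all orthonormal bases. Then $(E,\alpha_1E+T)\in\cZ$.
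\end{lemma}

\begin{proof}
Differences of such matrices $T$ are symmetric and trace-free, so each lies in some $V_\bn^\perp$. By Lemma~\ref{lem:relax}(2) it therefore suffices to treat $T=\alpha_2D_\cB E$. Let $\cB=(\bn_1,\dots,\bn_d)$ and note that $\sum_i\Gamma_{\bn_i}=\sigma_0(1-D_\cB)$ on $\IM$. For $0\leq j\leq d$ put
\begin{align*}
X=\rho D_\cB E+\frac\rho{1+\sigma_0\rho}(1-D_\cB)E,\qquad E_j=E-\sum_{i\leq j}\Gamma_{\bn_i}X,\qquad Z_j=\big(E_j,E_j+(j+1)X\big).
\end{align*}
Then $Z_0=(E,\alpha_1E+T)$. Moreover, $E_d=X/\rho$, so $Z_d=(E_d,KE_d)\in\cZ$. For $1\leq j\leq d$ and $E_j'=E_j+(j+1)\Gamma_{\bn_j}X$ we have
\begin{align*}
Z_{j-1}=\frac j{j+1}Z_j+\frac1{j+1}(E_j',E_j'),\qquad Z_j-(E_j',E_j')=(j+1)\big(-\Gamma_{\bn_j}X,(1-\Gamma_{\bn_j})X\big).
\end{align*}
Lemma~\ref{lem:relax}(2) and downward induction give $Z_0\in\cZ$.
\end{proof}

This convex hull is large, in the following quantitative sense.

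\begin{lemma}\label{lem:hull}
Let $e\neq0$ and $T$ be symmetric and trace-free with $T\cdot e\geq|e|^2$ and $|T|\leq L|e|$. If $\alpha\geq4d^2L^2$, then $T$ lies in the convex hull of the matrices $\alpha D_\cB e$.
\end{lemma}

\begin{proof}
Assume $|e|=1$. The convex hull is compact. By separation, it suffices to find for every symmetric trace-free $G$ with $|G|=1$ a basis with $T\cdot G\leq\alpha D_\cB e\cdot G$. Put $X=\frac12(e+G)$ and $Y=\frac12(e-G)$. Then $X\cdot Y=0$ and
\begin{align*}
T\cdot G\leq2L|X|-1\leq L^2|X|^2,\qquad D_\cB e\cdot G=|D_\cB X|^2-|D_\cB Y|^2.
\end{align*}
So we need a basis with $D_\cB Y=0$ and $|D_\cB X|\geq\frac1{2d}|X|$. A trace-free quadratic form has a unit null vector, and its restriction to the orthogonal complement of such a vector is again trace-free. Hence every unit vector $\bn$ with $Y\bn\cdot\bn=0$ belongs to a basis with $D_\cB Y=0$. It remains to show that the maximum $M$ of $|X\bn\cdot\bn|$ over these vectors is at least $\frac1{2d}|X|$.

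We work in an eigenbasis of $Y$. Let $\mathbf x,\mathbf y\in\IR^d$ be the diagonals of $X,Y$, and let $X'$ be the off-diagonal part of $X$. Note that $\sum\mathbf x_i=\sum\mathbf y_i=\mathbf x\cdot\mathbf y=0$. For all choices of signs, $\bn=d^{-1/2}(\pm1,\dots,\pm1)$ is admissible, and the mean of $(X\bn\cdot\bn)^2$ over the signs is $2d^{-2}|X'|^2$. So $|X'|\leq dM$. If $\mathbf x\neq0$, then the vectors with $\bn_i=\pm d^{-1/2}(1+\mathbf x_i/|\mathbf x|)^{1/2}$ are admissible too, and the mean of $X\bn\cdot\bn$ over the signs is $|\mathbf x|/d$. So $|\mathbf x|\leq dM$, and $|X|\leq2dM$.
\end{proof}

\subsection{A singular flow}

Recall that $a=\frac d2-\delta\geq\frac54$.

\begin{lemma}\label{lem:flow}
There are a divergence-free vector field $u\neq0$, homogeneous of degree $1-a$, and a symmetric divergence-free matrix field $\Sigma$, homogeneous of degree $-a$, both smooth off the origin, such that $e=\sym\nabla u$ satisfies
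\begin{align*}
|e|\simeq r^{-a},\qquad\Sigma\cdot e=r^{-2a},\qquad|\Sigma|\lesssim\delta^{-1}r^{-a}.
\end{align*}
The implicit constants depend only on $d$.
\end{lemma}

\begin{proof}
Put $n=d-1$ and $k=n-a\geq\frac12$. Fix a unit vector $\xi$ and let $y=\xi\cdot\hat x$, $\zeta=\xi-y\hat x$ and $P=I-\hat x\otimes\hat x$. Then $|\zeta|^2=1-y^2$ and
\begin{align*}
r\nabla\hat x=P,\qquad r\nabla y=\zeta,\qquad r\nabla\zeta=-\hat x\otimes\zeta-yP.
\end{align*}
For $u=r^{1-a}(ny\hat x+(k+1)\zeta)$ these rules give
\begin{align*}
e=(1-a)r^{-a}\Big[y(n\,\hat x\otimes\hat x-P)+\frac k2(\zeta\otimes\hat x+\hat x\otimes\zeta)\Big].
\end{align*}
Thus $\div u=\tr e=0$ and $|e|\simeq r^{-a}$. With polynomials $\ell,b,h,g$ in $y$ we set
\begin{align*}
\Sigma=\frac{r^{-a}}{(1-a)k}\Big[\ell\,\hat x\otimes\hat x+b(\zeta\otimes\hat x+\hat x\otimes\zeta)+hP+g\,\zeta\otimes\zeta\Big],\qquad\Theta=nh+(1-y^2)g.
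\end{align*}
The components of $\div\Sigma$ along $\zeta$ and $\hat x$ vanish if
\begin{align}\label{eq:equilibrium}
h'=-(k+1)b-(1-y^2)g'+dyg,\qquad k\ell=\Theta-(1-y^2)b'+nyb.
\end{align}
Moreover, $k^2r^{2a}\,\Sigma\cdot e=y(nk\ell-k\Theta)+k^2(1-y^2)b$. We take $b=1+b_2y^2$ and $g=g_1y$, and define $h$ and $\ell$ by \eqref{eq:equilibrium} and $h(0)=0$. Then
\begin{align*}
\Theta&=-\big[n(k+1)+(n-1)g_1\big]y+\tfrac13\big[(n+3)(n-1)g_1-n(k+1)b_2\big]y^3,\\
k\ell&=\Theta+(n-2b_2)y+(n+2)b_2y^3.
\end{align*}
Using $n=k+a$, we obtain $k^2r^{2a}\,\Sigma\cdot e=k^2+c_2y^2+c_4y^4$, where
\begin{align*}
c_2&=(k^2-2n)b_2-a(n-1)(k+g_1),\\
3c_4+(n+3)c_2&=k\big[n(d-2a)b_2-a(n+3)(n-1)\big].
\end{align*}
Both expressions vanish for
\begin{align*}
b_2=\frac{a(n+3)(n-1)}{2n\delta},\qquad g_1=\frac{(k^2-2n)b_2}{a(n-1)}-k,
\end{align*}
and then all coefficients of $\ell,b,h,g$ are $O(\delta^{-1})$.
\end{proof}

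\begin{proof}[Proof of Theorem~\ref{thm:fluid}]
We may assume that $K$ is large in terms of $d$, so that $\rho\geq1$ and $\alpha_2\geq\rho/2$.

\smallskip\noindent\textbf{Step 1: An averaged solution.} Take $u,e,\Sigma$ from Lemma~\ref{lem:flow}, and let $C_1=5\sup r^{2a}|e|^2$. Since $\div u=0$, we have $\div(\cE\nabla u)=\frac2{\sigma_0}\div e$. Hence
\begin{align*}
S\coloneqq\alpha_1\cE\nabla u+C_1\Sigma-\frac{2\alpha_1}{\sigma_0}e
\end{align*}
is divergence-free. We have $S^\circ=\alpha_1\cE\nabla u+T$, where $T=C_1\Sigma^\circ-\frac{2\alpha_1}{\sigma_0}e$ is symmetric and trace-free, $T\cdot e\geq|e|^2$ and $|T|\lesssim\delta^{-1}|e|$. Choose $\delta=CK^{-1/2}$ with $C=C(d)$ so large that Lemma~\ref{lem:hull} applies with $\alpha=\alpha_2$. As $D_\cB e=D_\cB\cE\nabla u$, Lemma~\ref{lem:laminate} shows that $(\cE\nabla u,S^\circ)\in\cZ$ at every $x\neq0$.

\smallskip\noindent\textbf{Step 2: Exact solutions.} Let $j\geq1$. Lemma~\ref{lem:relax}(1) provides a perturbation in $B_1$ and a measurable function $\nu_j:B_1\to\{1,K\}$ such that
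\begin{align*}
R_j\coloneqq(S+\tau_j)^\circ-\nu_j\cE\nabla(u+v_j)\qquad\text{satisfies}\qquad\|R_j\|_{\L^2(B_1)}+\|v_j\|_{\L^2(B_1)}<1/j.
\end{align*}
Let $w_j\in\W^{1,2}_{0,\sigma}(B_1)$ solve $\int\nu_j\cE\nabla w_j\cdot\nabla\psi=\int R_j\cdot\nabla\psi$ for all $\psi\in\C^\infty_{c,\sigma}(B_1)$. Then $\|\nabla w_j\|_{\L^2}\leq2/j$. Since $\int(S+\tau_j)^\circ\cdot\nabla\psi=0$ for such $\psi$, the field $u_j=u+v_j+w_j$ is a null solution in $B_1$ for the coefficients $\nu_j\cE$. Furthermore, $u_j\to u$ in $\L^2(B_1)$.

\smallskip\noindent\textbf{Step 3: Gluing.} Choose disjoint balls $B(x_j,r_j)\subset B_1$. Put $\nu(x)=\nu_j((x-x_j)/r_j)$ in the $j$-th ball and $\nu=1$ elsewhere. Let $p=\frac d{a-1}$. If the resulting operator satisfied $(\RH^0_p)$, then rescaling would give $\|u_j\|_{\L^p(B_{1/2})}\leq C\|u_j\|_{\L^2(B_1)}$ for all $j$. By Fatou's lemma, $u\in\L^p(B_{1/2})$. This is false, because $u\neq0$ is homogeneous of degree $-d/p$. Hence $p_+(A)\leq p$, that is,
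\begin{align*}
\frac12-\frac1{p_+(A)}\leq\frac1d+\frac\delta d.
\end{align*}
The last assertion of the theorem follows from Theorem~\ref{thm:semigroup} and $p_-(A)=p_+(A)'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Auscher}
P.~Auscher. On necessary and sufficient conditions for $\L^p$-estimates of Riesz transforms associated to elliptic operators on $\IR^n$ and related estimates. {\em Mem.\ Amer.\ Math.\ Soc.}~\textbf{186} (2007), no.~871.

\bibitem{AM}
P.~Auscher and J.~M.~Martell. Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part I: General operator theory and weights. {\em Adv.\ Math.}~\textbf{212} (2007), 225--276.

\bibitem{Baskakov}
A.~G.~Baskakov. Estimates for the entries of inverse matrices and the spectral analysis of linear operators. {\em Izv.\ Math.}~\textbf{61} (1997), 1113--1135.

\bibitem{BE}
T.~B\"ohnlein and M.~Egert. Explicit improvements for $\L^p$-estimates related to elliptic systems. arXiv:2302.09039 (2023).

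\bibitem{CP}
L.~Caffarelli and I.~Peral. On $\W^{1,p}$ estimates for elliptic equations in divergence form. {\em Comm.\ Pure Appl.\ Math.}~\textbf{51} (1998), 1--21.

\bibitem{ChoiKim}
J.~Choi and D.~Kim. Estimates for Green functions of Stokes systems in two dimensional domains. arXiv:1809.07119 (2018).

\bibitem{DeGiorgi}
E.~De~Giorgi. Un esempio di estremali discontinue per un problema variazionale di tipo ellittico. {\em Boll.\ Un.\ Mat.\ Ital.\ (4)}~\textbf{1} (1968), 135--137.

\bibitem{DMS}
S.~Demko, W.~Moss and P.~Smith. Decay rates for inverses of band matrices. {\em Math.\ Comp.}~\textbf{43} (1984), 491--499.

\bibitem{Faraco}
D.~Faraco. Milton's conjecture on the regularity of solutions to isotropic equations. {\em Ann.\ Inst.\ H.~Poincar\'e Anal.\ Non Lin\'eaire}~\textbf{20} (2003), 889--909.

\bibitem{FM}
G.~Francfort and F.~Murat. Homogenization and optimal bounds in linear elasticity. {\em Arch.\ Rational Mech.\ Anal.}~\textbf{94} (1986), 307--334.

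\bibitem{Galdi}
G.~Galdi. {\em An introduction to the mathematical theory of the Navier--Stokes equations. Steady-state problems.} New York: Springer, 2011.

\bibitem{Giaquinta}
M.~Giaquinta. {\em Multiple integrals in the calculus of variations and nonlinear elliptic systems.} Princeton, NJ: Princeton University Press, 1983.

\bibitem{GM}
M.~Giaquinta and G.~Modica. Non linear systems of the type of the stationary Navier--Stokes system. {\em J.\ Reine Angew.\ Math.}~\textbf{330} (1982), 173--214.

\bibitem{Haardt}
L.~Haardt. $\L^p$-extrapolation via non-local decay estimates: theory and applications to the generalized Stokes operator with rough coefficients. arXiv:2609.10427 (2026).

\bibitem{HT}
L.~Haardt and P.~Tolksdorf. On Kato's square root property for the generalized Stokes operator. {\em J.\ Funct.\ Anal.}~\textbf{290} (2026); arXiv:2410.18787.

\bibitem{Haase}
M.~Haase. {\em The functional calculus for sectorial operators.} Basel: Birkh\"auser, 2006.

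\bibitem{HMM}
S.~Hofmann, S.~Mayboroda and A.~McIntosh. Second order elliptic operators with complex bounded measurable coefficients in $\L^p$, Sobolev and Hardy spaces. {\em Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ (4)}~\textbf{44} (2011), 723--800.

\bibitem{Jaffard}
S.~Jaffard. Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications. {\em Ann.\ Inst.\ H.~Poincar\'e Anal.\ Non Lin\'eaire}~\textbf{7} (1990), 461--476.

\bibitem{MC}
G.~Milton and A.~Cherkaev. Which elasticity tensors are realizable? {\em J.\ Eng.\ Mater.\ Technol.}~\textbf{117} (1995), 483--493.

\bibitem{MS}
S.~M\"uller and V.~\v{S}ver\'ak. Convex integration for Lipschitz mappings and counterexamples to regularity. {\em Ann.\ of Math.\ (2)}~\textbf{157} (2003), 715--742.

\bibitem{Shen}
Z.~Shen. Bounds of Riesz transforms on $\L^p$ spaces for second order elliptic operators. {\em Ann.\ Inst.\ Fourier}~\textbf{55} (2005), 173--197.

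\bibitem{Sohr}
H.~Sohr. {\em The Navier--Stokes equations. An elementary functional analytic approach.} Basel: Birkh\"auser, 2001.

\bibitem{Tolksdorf}
P.~Tolksdorf. A non-local approach to the generalized Stokes operator with bounded measurable coefficients. {\em Calc.\ Var.\ Partial Differ.\ Equ.}~\textbf{65} (2026); arXiv:2011.13771.

\bibitem{Tolksdorf-off}
P.~Tolksdorf. On off-diagonal decay properties of the generalized Stokes semigroup with bounded measurable coefficients. {\em J.\ Elliptic Parabol.\ Equ.}~\textbf{7} (2021), 323--340.

\end{thebibliography}
\end{document}
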